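\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\ex}{\mathrm{ex}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tur\'an problems for expansions:\\ when is the crosscut bound sharp?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G^+$ be the triple system obtained from a graph $G$ by adding a private new vertex to every edge, and let $\sigma(G)$ be the least size of a set meeting each triple of $G^+$ exactly once. Kostochka, Mubayi and Verstra\"ete proved that $\ex_3(n,G^+)\sim(\sigma(G)-1)\binom n2$ for forests. They asked when this formula holds in general, and conjectured it for all graphs of treewidth two.

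We show that if $G$ is bipartite and $G$-free graphs have $o(n^2)$ triangles, then $\ex_3(n,G^+)/\binom n2$ converges, and the limit is the supremum of the densities of constructions described by finite templates. This yields the formula for wide classes of graphs, including the cube and all grids. The conjecture, however, fails for a graph with a single cycle, and no computable criterion can replace it: it is undecidable whether a given bipartite graph of treewidth two satisfies the formula. We also answer another of their questions by proving $\ex_3(n,K_{3,3}^+)\sim n^2$.
\end{abstract}

\section{Introduction}

For a triple system $F$, let $\ex_3(n,F)$ be the largest number of triples on $n$ vertices that contain no copy of $F$. The \emph{expansion} $G^+$ of a graph $G$ is formed by adding one new vertex to each edge, a different vertex for each edge. A \emph{crosscut}~\cite{FF} is a set of vertices meeting every triple exactly once, and we write $\sigma(G)$ for the least size of a crosscut of $G^+$. The triples meeting a fixed set of $\sigma(G)-1$ vertices exactly once show that
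\begin{equation}\label{cross}
\ex_3(n,G^+)\ge(\sigma(G)-1-o(1))\binom n2 .
\end{equation}
Call $G$ \emph{tight} if $\ex_3(n,G^+)=(\sigma(G)-1+o(1))\binom n2$.

Kostochka, Mubayi and Verstra\"ete proved that paths and cycles~\cite{KMV1}, forests, and graphs with $\sigma(G)=2$~\cite{KMV2} are tight. The result on forests settled a conjecture of F\"uredi~\cite{Fur}; stability and exact versions for certain trees are due to Liu, Song and Yuan~\cite{LSY}. Deciding when the crosscut bound is asymptotically sharp is the question that motivated~\cite{KMV2}, and the survey~\cite{MV} lists it among the main problems of the area. In~\cite[Question~3 and concluding remarks]{KMV3} it was conjectured that every graph of treewidth two is tight.

Larger uniformities are better understood. For $r\ge4$, F\"uredi and Jiang~\cite{FJ} proved the analogous formula for subgraphs of $r$-uniform trees with two vertices of degree one in every edge. It holds for the $r$-uniform expansion of any fixed graph once $r$ is large, by Keller and Lifshitz~\cite{KL}; see also~\cite{KLLM}. These results do not apply to triple systems.

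\subsection{Results}

Let $\ex(n,K_3,G)$ be the largest number of triangles in a $G$-free graph on $n$ vertices. These triangles form a $G^+$-free triple system, so $\ex_3(n,G^+)\ge \ex(n,K_3,G)$. We call $G$ \emph{thin} if $\ex(n,K_3,G)=o(n^2)$. Bipartite graphs of treewidth at most two, the cube and grids are thin (Lemma~\ref{thin}). Our first result says that for bipartite $G$, apart from triangles, only one kind of construction matters.

\begin{definition}
A \emph{template} $T$ consists of disjoint finite sets $V\neq\emptyset$ and $A$, a graph $L_x$ on $V\setminus\{x\}$ for each $x\in V$, and a set $A_{xy}\subset A$ for each pair $xy\subset V$. Its size and density are
\[
|T|=\sum_x|L_x|+\sum_{xy}|A_{xy}|,\qquad w(T)=\frac{2|T|}{|V|^2}.
\]
The \emph{blow-up} $T[N]$ has vertex set $A\cup(V\times[N])$ and, for all distinct $i,j\in[N]$, the triples
\[
\{(x,i),(y,j),(z,j)\}\ \text{ for } yz\in L_x,\qquad \{\alpha,(x,i),(y,j)\}\ \text{ for }\alpha\in A_{xy}.
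\]
We say $T$ is \emph{$G$-free} if no $T[N]$ contains $G^+$. Let $\pi(G)$ be the supremum of $w(T)$ over all $G$-free templates.
\end{definition}

Taking every $L_x$ empty and every $A_{xy}$ equal to one set of size $\sigma(G)-1$ gives $\pi(G)\ge\sigma(G)-1$.

\begin{theorem}[Main Result]\label{main}
For every bipartite graph $G$,
\[
(\pi(G)-o(1))\binom n2\le \ex_3(n,G^+)\le(\pi(G)+o(1))\binom n2+\ex(n,K_3,G).
\]
In particular, if $G$ is thin then $\ex_3(n,G^+)/\binom n2\to\pi(G)$.
\end{theorem}

We use this to locate the boundary of the crosscut formula. As observed in~\cite{KMV2}, $\sigma(G)$ is the minimum of $|I|+|R|$, where $I$ is an independent set and $R$ is the set of edges of $G-I$. A pair $(I,R)$ attaining the minimum is \emph{optimal}.

\begin{theorem}\label{criteria}
Let $G$ be a bipartite graph with parts $P,Q$ and an optimal pair $(I,R)$. Suppose that
\begin{itemize}
\item[(a)] every vertex of $I\cap Q$ has degree at most $\sigma(G)-|I\cap Q|+1$, or
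\item[(b)] $G$ is planar and $R$ is a forest.
\end{itemize}
Then $\pi(G)=\sigma(G)-1$. Hence $G$ is tight if it is thin.
\end{theorem}

Condition (a) holds, for a suitable choice of $Q$ and $(I,R)$, if some matching covers one of the parts, or if the maximum degree is at most $\sigma(G)/2+1$. Thus grids are tight, and the expansion of the cube has Tur\'an number $(3/2+o(1))n^2$; its order of magnitude was found in~\cite{KMV3}. Condition (b) contains the theorem on forests. The acyclicity in (b) cannot be dropped.

\begin{proposition}\label{cycle}
Let $I$ be a maximal independent set of $G$. If $G-I$ contains a cycle and all vertices of $I$ have degree greater than $d$, then $\pi(G)\ge d/4$.
\end{proposition}

For example, join each vertex of a $4$-cycle to the center of its own star with $d$ leaves. This graph has treewidth two and $\sigma\le8$, while $\pi\ge d/4$. It disproves the conjecture when $d\ge29$. More generally, let $G$ be bipartite of treewidth at most two, and let $(I,R)$ be optimal with $I$ a maximal independent set. Attaching leaves to vertices of $I$ does not change $\sigma$, and all the graphs so obtained are tight \emph{if and only if} $R$ is a forest.

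One might now hope for a complete criterion. There is none that can be checked.

\begin{theorem}\label{undec}
No algorithm decides whether a given bipartite graph of treewidth at most two is tight.
\end{theorem}

Finally, $K_{3,3}$ is not thin, and~\cite{KMV3} asks for a constant $c$ with $\ex_3(n,K_{3,3}^+)\sim cn^2$. The answer is $c=1$.

\begin{theorem}\label{k33}
If $3\le t\le7$, then $\ex_3(n,K_{3,t}^+)\sim n^2$.
\end{theorem}

The two kinds of triples in a blow-up correspond to the canonical and monochromatic colorings of~\cite{KMV2}, and Proposition~\ref{cycle} adapts a construction with graphs of large girth from~\cite{KMV3}. Theorem~\ref{criteria}(b) uses the Erd\H os--S\'os conjecture, proved in 2026 by GPT-6 Astra (see~\cite{Fre,MVK}). Theorem~\ref{undec} rests on the classical simulation of Turing machines by tilings. An earlier undecidability theorem in extremal graph theory is that of Hatami and Norine~\cite{HN}.

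Section~\ref{s:temp} contains the embedding lemmas, and Section~\ref{s:clean} proves Theorem~\ref{main}. Theorem~\ref{criteria} and Proposition~\ref{cycle} are proved in Section~\ref{s:crit}. Section~\ref{s:tile} encodes tilings in graphs, in preparation for the proof of Theorem~\ref{undec} in Section~\ref{s:undec}. Theorem~\ref{k33} is proved in Section~\ref{s:k33}.

\medskip
\noindent{\bf Notation and terminology.} We identify graphs and triple systems with their edge sets. The graph $G$ has at least one edge and no isolated vertices. We write $\sigma=\sigma(G)$ and $k=|V(G^+)|$. A \emph{color} of a pair in a triple system is a vertex completing it to a triple, and the \emph{codegree} of the pair is its number of colors. A pair is \emph{heavy} if its codegree is at least $k$. We often use the following greedy observation. Suppose $G$ is placed in $V(H)$ so that each edge is heavy or has been given a color, and the given colors are distinct and lie outside $V(G)$. Then $G^+\subset H$.

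\section{Embedding in templates}\label{s:temp}

We call $(x,i)$ a \emph{clone} of $x$, the set $V\times\{i\}$ a \emph{layer}, and the members of $A$ \emph{apexes}. Put $a(x,y)=|A_{xy}|$, $b(x,y)=d_{L_x}(y)$ and $A_x=\bigcup_yA_{xy}$. Summing over ordered pairs,
\begin{equation}\label{avg}
w(T)=\frac1{|V|^2}\sum_{x\ne y}\big(a(x,y)+b(x,y)\big).
\end{equation}
Let $N$ be large. In $T[N]$, each copy of an edge of $L_x$ within a layer is heavy. So is the pair formed by an apex in $A_x$ and a clone of $x$. Clones of $x$ and $y$ in different layers can be colored by any apex in $A_{xy}$, and by any of $b(x,y)$ vertices in the layer of the clone of $y$. Unless stated otherwise, each object that we place in $T[N]$ receives a layer of its own.

For an independent set $I$ and a component $C$ of $G-I$, form $\widehat C$ from $C$ by attaching to each $v\in C$ one new leaf for each neighbor of $v$ in $I$. Form $L_x^+$ from any number of disjoint copies of $L_x$ by joining each apex in $A_{xy}$ to all copies of $y$, for every $y$.

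\begin{lemma}\label{oneside}
If $L_x$ contains $\widehat C$ for every component $C$ of $G-I$, then $T$ is not $G$-free. For one of the components it suffices that $\widehat C\subset L_x^+$.
\end{lemma}

\begin{proof}
Place $I$ on clones of $x$, and place the graphs $\widehat C$ in further layers, using apexes for at most one of them. Each edge of each $\widehat C$ forms a triple with every clone of $x$ in another layer. So the edges of $G-I$ are heavy, and each edge from $C$ to $I$ is colored by the corresponding leaf of $\widehat C$.
\end{proof}

\begin{lemma}\label{pair}
Let $G$ be bipartite with parts $P,Q$ and an optimal pair $(I,R)$. Put $m=|I\cap Q|$ and $\beta=\sigma-m=|I\cap P|+|R|$. If $T$ is $G$-free and $a(x,y)+b(x,y)\ge\sigma$, then $|A_x|<m$ and $b(x,y)>\beta$. In particular, $a(x,y)<\sigma$ for all $x,y$.
\end{lemma}

\begin{proof}
Write $a=a(x,y)$ and $b=b(x,y)$. Suppose first that $a\ge m$. Place $I\cap Q$ on apexes in $A_{xy}$. Assign the other apexes of $A_{xy}$ to as many elements of $(I\cap P)\cup R$ as possible, as positions for vertices and as colors for edges. At most $b$ of these elements remain. Place the rest of $P$ on clones of $x$ and $Q\setminus I$ on clones of $y$. Each vertex of $Q\setminus I$ lies in at most $b$ edges that still need a color, and we color them in its layer. This gives $G^+$, a contradiction.

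So $a<m$, and $b>\beta$. If $|A_x|\ge m$, place $I\cap Q$ on apexes in $A_x$, place $P$ on clones of $x$, and place $Q\setminus I$ on clones of $y$. Vertices of $Q\setminus I$ have degree at most $\beta$, so again we find $G^+$.
\end{proof}

If $b(x,y)$ is at least the maximum degree of the bipartite graph $G$, then Lemma~\ref{oneside} applies with $I=P$. Thus $\pi(G)$ is finite.

\begin{lemma}\label{thin}
A bipartite graph $G$ is thin if it has treewidth at most two, or if $\ex(n,G)=O(n^{1+\rho})$ with $\rho\ge0$ and $\rho+\rho^2<1$.
\end{lemma}

\begin{proof}
A graph of treewidth at most two is a subgraph of a graph on the same vertices that is built from an edge by repeatedly joining a new vertex to both ends of an edge. So every nonempty $G$-free graph has an edge in fewer than $|V(G)|$ triangles. Deleting such edges one at a time gives $\ex(n,K_3,G)\le|V(G)|\ex(n,G)=o(n^2)$.

For the second part, repeatedly delete a vertex of minimum degree, as in~\cite{KMV3}. Its degree is $O(n^\rho)$, so it lies in $O(n^{\rho(1+\rho)})$ triangles.
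\end{proof}

One may take $\rho=3/5$ for the cube~\cite{ES70} and $\rho=1/2$ for grids~\cite{BJST}.

\section{Cleaning lemmas and the proof of Theorem~\ref{main}}\label{s:clean}

Let $G$ be bipartite with $v$ vertices, and let $H$ be a $G^+$-free triple system on $n$ vertices, with $n$ large. The graph $\Gamma$ of heavy pairs is $G$-free. For fixed $\delta>0$, let $\Lambda_\delta\subset\Gamma$ be the graph of pairs of codegree at least $\delta n$. Put $M=\lceil 2k/\delta\rceil$, and let $A(\delta)$ be the set of vertices of degree at least $M$ in $\Lambda_\delta$.

\begin{lemma}\label{apex}
The size of $A(\delta)$ is bounded in terms of $\delta$ and $G$.
\end{lemma}

\begin{proof}
Let $z$ have neighbors $y_1,\dots,y_M$ in $\Lambda_\delta$. At least $(M\delta n-kn)/M\ge\delta n/2$ vertices $x$ are colors of $k$ or more of the pairs $zy_i$. Each such $x$ has $xz\in\Gamma$. So all vertices of $A(\delta)$ have degree at least $\delta n/2$ in $\Gamma$. Since $K_{v,v}\not\subset\Gamma$, the K\H ov\'ari--S\'os--Tur\'an count bounds their number.
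\end{proof}

\begin{lemma}\label{rainbow}
For each $\varepsilon>0$ there is $\delta>0$ such that at most $\varepsilon n^2$ triples of $H$ avoid $A(\delta)$, contain no pair of $\Lambda_\delta$, and are not triangles of $\Gamma$.
\end{lemma}

\begin{proof}
Otherwise, choose a non-heavy pair in each such triple. This gives a graph $F$ with at least $\varepsilon n^2/k$ edges. Give each edge the color supplied by one of these triples. A vertex outside $A(\delta)$ lies in at most $(Mn+\delta n^2)/2\le\delta n^2$ triples. So each color appears on at most $\delta n^2$ edges of $F$, and on at most $\delta n$ edges at any one vertex.

By supersaturation~\cite{ES83}, $F$ has at least $cn^v$ labelled copies of $G$, where $c>0$ depends only on $\varepsilon$ and $G$. At most $2\delta|G|^2n^v$ of them repeat a color, and $O(n^{v-1})$ use one of their own vertices as a color. For $\delta=c/(4|G|^2)$ some copy does neither, so $G^+\subset H$.
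\end{proof}

We need the partite form of the graph removal lemma (see~\cite{CF}). For every graph $J$ on $[p]$ and every $\eta>0$ there is $\zeta>0$ with the following property. If a $p$-partite graph with parts of size at most $m$ has at most $\zeta m^p$ copies of $J$ with vertex $i$ in part $i$ for all $i$, then deleting at most $\eta m^2$ edges destroys all these copies.

\begin{lemma}\label{template}
Let $\varepsilon,\delta$ be as in Lemma~\ref{rainbow}, and let $\tau$ be the number of triangles in $\Gamma$. There is a $G$-free template $T$ with $A=A(\delta)$, $V=V(H)\setminus A$ and $|T|\ge|H|-\tau-3\varepsilon n^2$, such that each $L_x$ is contained in $\Lambda_\delta$ and $\alpha xy\in H$ whenever $\alpha\in A_{xy}$.
\end{lemma}

\begin{proof}
Define $T_0$ on $V$ and $A$ by
\[
L_x=\{yz\in\Lambda_\delta[V]: xyz\in H\},\qquad A_{xy}=\{\alpha\in A:\alpha xy\in H\}.
\]
Only $O(n)$ triples meet $A$ twice, so $|T_0|\ge|H|-\tau-2\varepsilon n^2$. Call the memberships $yz\in L_x$ and $\alpha\in A_{xy}$ the \emph{entries} of $T_0$.

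A copy of $G^+$ in a blow-up of $T_0$ determines a \emph{scheme}. The scheme records which vertices of $G^+$ lie on which apexes and, for each triple without an apex, which pair lies in one layer. There are boundedly many schemes. Fix one. The recorded pairs form a graph on the non-apex vertices of $G^+$; let its components be $C_1,\dots,C_p$. Each $C_i$ lies in one layer, so every triple of $G^+$ meets exactly two of the $C_i$. Let $J$ be the graph of pairs $ij$ such that some triple meets $C_i$ and $C_j$.

Define a $p$-partite graph $\Omega$. Its $i$th part consists of the injections $V(C_i)\to V$ taking recorded pairs to edges of $\Lambda_\delta$. For $ij\in J$, join a map in part $i$ to a map in part $j$ if together they take every triple meeting $C_i$ and $C_j$ to an entry of the kind prescribed by the scheme. As $\Lambda_\delta[V]$ has bounded degree, each part has $O(n)$ maps, and each vertex of $V$ is in the image of $O(1)$ maps.

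A partite copy of $J$ whose maps have disjoint images would give $G^+\subset H$. Hence there are only $O(n^{p-1})$ partite copies, and they can be destroyed by deleting $o(n^2)$ edges of $\Omega$. For each deleted edge, delete from $T_0$ one entry that it requires. Do this for every scheme, and call the result $T$.

A copy of $G^+$ in $T[N]$ would project, by forgetting layers, to a partite copy of $J$ for its scheme, with all required entries still present. This is impossible, so $T$ is $G$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The blow-up $T[N]$ has $N|V|+|A|$ vertices and $N(N-1)|T|$ triples, which gives the lower bound. Lemma~\ref{template} gives $|H|\le\pi(G)n^2/2+\ex(n,K_3,G)+3\varepsilon n^2$ for every $\varepsilon>0$ and large $n$.
\end{proof}

\section{Proofs of Theorem~\ref{criteria} and Proposition~\ref{cycle}}\label{s:crit}

\begin{proof}[Proof of Theorem~\ref{criteria}]
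Put $\ell=\sigma-1$, and suppose $T$ is $G$-free with $w(T)>\ell$. Let $X$ be the set of $x$ such that $a(x,y)+b(x,y)\ge\sigma$ for some $y$. By~\eqref{avg}, $X\neq\emptyset$. We use the notation of Lemma~\ref{pair}, which shows that $m\ge1$ and that some pair has $b(x,y)>\beta$.

In case (a), all vertices of $Q$ have degree at most $\beta+1$. Lemma~\ref{oneside}, applied to the independent set $P$, gives a contradiction.

In case (b), name the parts so that $m\le|I\cap P|$. Then all vertices outside $I$ have degree at most $\beta$. If $R=\emptyset$, Lemma~\ref{oneside} applies at once. So assume $R\ne\emptyset$, whence $\ell\ge2m\ge m+1$.

\emph{Finding a dense $L_x$.} A bipartite planar graph on $u\ge3$ vertices has at most $2u-4$ edges. Hence $G$ has an orientation with outdegrees at most two~\cite{Hak}. It follows that $b(x,y)$ and $b(y,x)$ are never both at least two. Indeed, we could otherwise place $P$ on clones of $x$ and $Q$ on clones of $y$, and color each edge in the layer of its tail.

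For $x\in X$ put $Y_x=\{y:b(x,y)\ge2\}$ and $L'_x=L_x[Y_x]$. Call $(x,y)$ \emph{special} if $x\in X$ and $y\in Y_x$. Define
\[
\omega(x,y)=a(x,y)+\begin{cases}b(x,y)&\text{if }x\notin X,\\ d_{L'_x}(y)&\text{if $(x,y)$ is special},\\ 2&\text{otherwise.}\end{cases}
\]
A vertex outside $Y_x$ lies in at most one edge of $L_x$, so $\sum\omega\ge\sum(a+b)$. Thus the average of $\omega$ exceeds $\ell$. Since $a(x,y)\le m-1$ for $x\in X$, every non-special pair has $\omega\le\ell$. If $(x,y)$ is special, then $b(y,x)\le1$, so $(y,x)$ is not special and $\omega(y,x)\le a(x,y)+2$. Grouping each special pair with its reverse, we find $x\in X$ with
\[
\sum_{y\in Y_x}\big(2a(x,y)+d_{L'_x}(y)+2-2\ell\big)>0,
\quad\text{that is,}\quad
|L'_x|+\sum_{y\in Y_x}a(x,y)>(\ell-1)|Y_x|.
\]
With enough copies of $L_x$, the graph $L_x^+$ therefore has a subgraph of average degree greater than $2\sigma-4$. Since $a(x,y)\le m-1$, the graph $L'_x$ has average degree greater than $2\beta-2$.

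The Erd\H os--S\'os theorem~\cite{Fre,MVK} states that a graph of average degree greater than $j-1$ contains every tree with $j$ edges. So $L_x^+$ contains all trees with at most $2\sigma-3$ edges, and $L_x$ contains all trees with at most $2\beta-1$ edges. Note that $2\beta-1\ge\sigma$.

\emph{The sizes of the trees.} For each component $C$ of $G-I$, the graph $\widehat C$ is a tree with one edge for each edge of $G$ meeting $C$. If $C$ is a single vertex, then $|\widehat C|\le\beta$. Any two components $C,C'$ span at most $|R|+2$ vertices, so planarity gives
\[
|\widehat C|+|\widehat{C'}|\le2(|I|+|R|+2)-4=2\sigma.
\]
Thus all but at most one of these trees lie in $L_x$. By Lemma~\ref{oneside}, it remains to show that $|\widehat C|\le2\sigma-3$ for every $C$.

The edges meeting $C$ form a connected plane bipartite graph on at most $\sigma+1$ vertices. If there are at least $2\sigma-2$ of them, this graph contains all of $I$ and every face is bounded by a $4$-cycle. Each face meets $I$, as $C$ is acyclic, and does so in only one of the parts $P,Q$, as $I$ is independent. Two faces sharing an edge outside $C$ meet $I$ in the same part. Since $C$ is acyclic, any two faces are linked by a sequence of such adjacencies. So $I$ lies in one part, contrary to $1\le m\le|I\cap P|$.
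\end{proof}

For a graph $L$, let $T(L)$ be the following template. Take $A=\emptyset$ and $V=X\cup V(L)$, where $X$ is a new set of size $|V(L)|$. Let $L_x=L$ for $x\in X$, and let all other $L_x$ be empty. Then
\begin{equation}\label{TL}
w(T(L))=\frac{|L|}{2|V(L)|}.
\end{equation}
Given a copy of $G^+$ in a blow-up of $T(L)$, call a vertex of $G$ \emph{outer} if it is a clone of a vertex in $X$, and \emph{inner} otherwise. The outer vertices are independent in $G$. Each edge $uv$ at an inner vertex $v$ determines a neighbor of $v$ in the copy of $L$ in its layer. This neighbor is $u$ if $u$ is inner, and the color of $uv$ if $u$ is outer. Consequently:
\begin{equation}\label{inner}
\text{if $O$ is the set of outer vertices, then $\widehat C\subset L$ for each component $C$ of $G-O$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{cycle}]
Let $L$ be $d$-regular with girth greater than $|V(G)|$. Suppose a blow-up of $T(L)$ contains $G^+$. By~\eqref{inner}, all vertices of $I$ are outer. By maximality of $I$, all other vertices are inner. Then $L$ contains a cycle of $G-I$, which is impossible. Now apply~\eqref{TL}.
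\end{proof}

\section{Tilings and costs}\label{s:tile}

A \emph{tile} is a unit square, each side of which either carries a symbol or is declared a \emph{border}. A \emph{picture} for a finite set of tiles is a tiling of a rectangle by their translates, in which touching sides carry the same symbol and the border sides are exactly those on the boundary. It is undecidable whether a given set of tiles has a picture. This is the standard finite tiling problem, in which the rows list the successive configurations of a halting Turing machine; see~\cite{GR,vEB}. We may assume that no tile has four border sides.

A \emph{costed graph} is a graph $B$ with a function $f:V(B)\to\{0,1,2,\dots\}$. Given a positive integer $\kappa$, the \emph{profit} of a vertex $u$ is $\kappa d_B(u)-f(u)$, and the profit of a set of vertices is the sum of their profits. A \emph{rule} is a tree $J$ on at most ten vertices with thresholds $\varphi:V(J)\to\{0,\dots,6\kappa\}\cup\{\infty\}$. A \emph{match} is a copy of $J$ in $B$ with $f(u)\le\varphi(u)$ at each of its vertices. The match is \emph{firm} if the copy is induced, or if $B$ has maximum degree at most five and $f(u)+10\le\varphi(u)<\infty$ at each of its vertices.

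\begin{lemma}\label{cost}
From a set of tiles one can compute $\kappa$ and a finite set of rules with the following properties.
\begin{itemize}
\item[(a)] If there is a picture, then some bipartite costed graph with maximum degree at most five and costs at most $6\kappa$ has positive profit and no match.
\item[(b)] If there is no picture, then every triangle-free costed graph with no firm match has profit at most zero.
\end{itemize}
\end{lemma}

\begin{proof}
Replace each tile by nine copies with labels in $\mathbb Z_3^2$. Say that $c'$ \emph{fits east of} $c$ if three conditions hold: its label is that of $c$ plus $(1,0)$; the touching sides carry the same symbol; and the two tiles agree on whether their north sides are borders, and likewise on their south sides. Define fitting in the other directions analogously. The labels ensure that $c'$ fits in at most one direction from $c$. A \emph{seed} is a tile whose south and west sides are borders.

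Let $r_c\in\{2,\dots,5\}$ be one more than the number of non-border sides of $c$. Number the tiles $1,\dots,n_0$ so that $r_c$ is nondecreasing. Put
\[
\kappa=200n_0,\qquad \mu_c=\kappa r_c+100c-\epsilon_c,\qquad \nu_c=\kappa-100c,
\]
where $\epsilon_c=1$ if $c$ is a seed and $\epsilon_c=0$ otherwise. Note that $2\kappa\le\mu_c\le6\kappa-20$.

\emph{The rules.} Call a non-isolated vertex $u$ \emph{legal} if, for some tile $c$, one of the following holds.
\begin{itemize}
\item[(L1)] $f(u)\ge\nu_c$, and $u$ has exactly one neighbor, whose cost is at least $\mu_c$.
\item[(L2)] $f(u)\ge\mu_c$, and $u$ has at most $r_c$ neighbors. All of them cost at least $\nu_c$, and at most one costs less than $2\kappa$.
\end{itemize}
The \emph{star rules} are all stars with one to six leaves whose center is not legal when the thresholds are read as costs. Raising costs and deleting neighbors preserves legality, as long as one neighbor remains.

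Next consider the following paths whose vertices carry tiles:
\begin{itemize}
\item[(T1)] an edge whose tiles do not fit in any direction;
\item[(T2)] a path on three vertices whose ends fit in the same direction from the middle vertex;
\item[(T3)] a path $v_1v_2v_3v_4v_5$ where $v_2$ fits north of $v_3$, $v_1$ fits east of $v_2$, $v_4$ fits east of $v_3$, and $v_5$ fits north of $v_4$.
\end{itemize}
Each such path yields a \emph{tile rule}: give every vertex carrying $c$ the threshold $\mu_c+20$, and attach to it a leaf with threshold $\nu_c+20$.

\emph{Proof of (a).} Label the cells of a picture by their coordinates modulo $3$, and take the grid graph on the cells. Give a cell with tile $c$ the cost $\mu_c$, and attach to it a leaf of cost $\nu_c$. The cell and its leaf have profit $\epsilon_c$, so the total profit is one. All vertices are legal, so no star rule has a match.

Suppose adjacent vertices cost at most $\mu_c+20$ and $\nu_c+20$. The second costs less than $2\kappa$, so it is the leaf of a cell, say with tile $c'$. The two inequalities give $c'\le c$ and $c'\ge c$. A match of a tile rule would therefore give a path (T1), (T2) or (T3) in the picture, and there is none.

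\emph{Proof of (b).} Stars in $B$ are induced. If $u$ were not legal, then $u$ and its neighbors (any six of them, if there are more) would firmly match a star rule. Its thresholds are the costs, with those above $6\kappa$ replaced by $\infty$. So all non-isolated vertices are legal, and the maximum degree is at most five. Isolated vertices have profit at most zero, and we discard them.

Call a vertex \emph{cheap} if it costs less than $2\kappa$. A cheap vertex satisfies (L1), so it has a single neighbor, and that neighbor is not cheap and satisfies (L2). Group each non-cheap vertex $u$ with its cheap neighbor, if it has one. These groups partition $V(B)$. Call $u$ \emph{good} if its group has profit greater than $-10$, and \emph{bad} otherwise.

A non-cheap vertex satisfying (L1) is bad. If $u$ satisfies (L2), fix a tile $c$ witnessing this. Then $u$ has profit at most $\epsilon_c-100c$, and a cheap neighbor has profit at most $100c$. So the group has profit at most $\epsilon_c$. If $u$ is good, it follows that $d_B(u)=r_c$, that $f(u)\le\mu_c+10$, and that $u$ has a cheap neighbor of cost at most $\nu_c+10$. Hence the good vertices, with their tiles, contain no path (T1), (T2) or (T3), since such a path would give a firm match.

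We may thus speak of the good neighbor of a good vertex in a given direction. Write $\mathsf E$ and $\mathsf N$ for the partial injections ``go east'' and ``go north'' on good vertices. A good vertex with no bad neighbor has a good neighbor across each of its $r_c-1$ non-border sides.

For a good vertex $o$ carrying a seed, let $S(o)$ be the set of all vertices $\mathsf N^j\mathsf E^io$, $i,j\ge0$, that are defined. The sets $S(o)$ are disjoint. Indeed, every $\mathsf E^io$ has a south border, so from any member of $S(o)$ we recover $o$ by going south as far as possible and then west as far as possible.

We claim that some member of $S(o)$ has a bad neighbor. Suppose not. The sequences $\mathsf E^io$ and $\mathsf N^jo$ cannot repeat, as $o$ has no west or south neighbor. They therefore end at an east and a north border, say at $i=i_0$ and $j=j_0$. Assume that for some $j<j_0$ the vertices $u_i=\mathsf N^j\mathsf E^io$, $0\le i\le i_0$, exist and satisfy $\mathsf Eu_i=u_{i+1}$ for $i<i_0$. None has a north border, so every $\mathsf Nu_i$ exists. For $i<i_0$, the vertex $\mathsf Nu_i$ has no east border, and $\mathsf E\mathsf Nu_i=\mathsf Nu_{i+1}$ because there is no path (T3). By induction we obtain a full rectangle. The definition of fitting puts its borders in the right places, so its tiles form a picture, a contradiction.

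A bad vertex has at most five neighbors, so the number of good seeds is at most five times the number of bad vertices. The total profit is at most the number of good seeds minus ten times the number of bad vertices, which is at most zero.
\end{proof}

\section{Proof of Theorem~\ref{undec}}\label{s:undec}

Fix a set of tiles, and take $\kappa$ and the rules from Lemma~\ref{cost}. We construct a bipartite graph $G$ of treewidth at most two and an even integer $\lambda\ge2\sigma(G)$ such that
\begin{equation}\label{goal}
\pi(G)>\lambda/2\quad\text{if and only if there is a picture.}
\end{equation}
The graphs $L_x$ will simulate costed graphs, with a large degree representing a small cost.

\subsection{Constructing the graph $G$}

Put $\gamma=2\kappa+1$ and $\lambda=2000\gamma s$, where $s\ge100$ is specified below. Define
\begin{equation}\label{param}
D=\lambda+1,\qquad \theta=\frac1{\lambda+1/\gamma},\qquad q=\frac\lambda\theta,\qquad t=\gamma q.
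\end{equation}
Then $q$ and $t$ are integers, $q\ge\lambda^2$, and $t-6\kappa>q$.

A \emph{pattern} is a connected bipartite graph $F$ with an independent set of \emph{terminals}, each having a \emph{demand} larger than its degree. Form $\widehat F$ by attaching leaves to each terminal until its degree equals its demand, and one leaf to each other vertex. We use the following patterns.
\begin{itemize}
\item[(P1)] The cycles $C_4$ and $C_6$, each with one terminal, of demand $3$.
\item[(P2)] A single terminal of demand $t+1$.
\item[(P3)] A path with three edges whose ends are terminals of demand $D+1$.
\item[(P4)] A star with three edges whose leaves are terminals of demand $q+1$.
\item[(P5)] For each rule $(J,\varphi)$, the tree $J$ with every edge subdivided once. The terminals are the vertices $u$ of $J$, with demand $t-\varphi(u)$, or $q+1$ if $\varphi(u)=\infty$.
\end{itemize}
List them as $F_1,\dots,F_p$, repeating $C_4$ if necessary to make $p$ odd. To \emph{guard} a vertex is to join it to a new vertex, its \emph{guard}, which has $t$ further neighbors, all of them new leaves.

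Start with a cycle $z_1c_1z_2c_2\cdots z_pc_p$, the \emph{ring}, and disjoint copies of the patterns. Guard every $c_i$ and every non-terminal vertex of every pattern. Join $z_i$ to each terminal of $F_i$, with one exception. If $F_i$ is the path (P3), join $z_i$ to only one of its terminals. Then add a $4$-cycle $e\,g\,e'g'$, guard $g$ and $g'$, join $e$ to $z_i$, and join $e'$ to the other terminal. Finally, attach leaves to each terminal until its degree equals its demand. This is $G$.

Each $z_i$ separates the part attached to it from the ring. Up to pendant trees, that part is a cycle, or a tree together with a vertex joined to some vertices of one color class, or, for (P3), an $8$-cycle with a second path of length two between $e$ and $e'$. So $G$ is bipartite and has treewidth at most two.

Let $G^\circ$ be $G$ without the leaves attached to guards and terminals. It does not depend on $\lambda$, so we may set $s=100+|V(G^\circ)|+|G^\circ|$.

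Let $I_0$ consist of all guards, all terminals, and $e$. This set is independent, and it shows that $\sigma(G)\le s$. Obtain $I_i$ from $I_0$ by adding $z_i$ and removing the terminals of $F_i$; if $F_i$ is (P3), also replace $e$ by $e'$. Then $I_i$ is independent. One component $C$ of $G-I_i$ consists of $F_i$ and the leaves at its terminals, and has $\widehat C=\widehat{F_i}$. For every other component, $\widehat C$ is a tree with at most $s$ edges.

\subsection{When a picture exists}

Take $B$ and $f$ from Lemma~\ref{cost}(a). Subdivide each edge of $B$ once, and attach leaves so that each $u\in V(B)$ has degree $t-f(u)$. Call this graph $L_0$. The vertices of $B$ are its \emph{hubs}, and the others are \emph{connectors}.

Let $h$ be the number of edge-ends needed to raise every connector to degree $D$. Take a bipartite graph of girth greater than $2p$ with all degrees $h$ on one side and $q$ on the other~\cite{FLSUW}. Replace each vertex of the first side by a copy of $L_0$, and distribute its $h$ edges so that all connectors have degree $D$. Call the resulting graph $L$, and call the vertices of the second side \emph{fillers}.

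We first count edges. Let a filler take a share $\theta$ of each of its edges. Let a hub take $\theta/\gamma$ of each of its edges, increased to $(1+\kappa)\theta/\gamma$ if the other end is adjacent to a second hub. The connectors take the rest. A filler receives $q\theta=\lambda$. A connector, whether it is adjacent to one hub or to two, receives $D-(D-1)\theta-\theta/\gamma=\lambda$. A hub $u$ receives
\begin{equation}\label{hubload}
\frac\theta\gamma\big(t-f(u)+\kappa d_B(u)\big)=\lambda+\frac\theta\gamma\big(\kappa d_B(u)-f(u)\big).
\end{equation}
As the profit is positive, $|L|>\lambda|V(L)|$.

A cycle of $L$ through a filler is longer than $2p$. Every other cycle is a subdivided cycle of $B$, so its length is a multiple of $4$ and at least $8$. Thus $L$ has no $C_4$, $C_6$ or $C_{2p}$. In fact $L$ contains no $\widehat{F_i}$. For (P2), the maximum degree is at most $t$. For (P3), the connectors have degree $D$ and form one side of a bipartition. For (P4) and (P5), only hubs have degree greater than $q$, no connector is adjacent to three hubs, and $B$ has no match.

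Suppose a blow-up of $T(L)$ contains $G^+$. We apply~\eqref{inner}. Guards have degree $t+1$, so they are outer, and all guarded vertices are inner. Since $C_{2p}\not\subset L$, some $z_i$ is outer, and its neighbors are inner. If $F_i$ is (P3), then $e,g,g'$ are inner, so $e'$ is outer because $C_4\not\subset L$. In every case all vertices of $F_i$ are inner, and hence $\widehat{F_i}\subset L$. This contradiction shows that $T(L)$ is $G$-free, and~\eqref{TL} gives $\pi(G)>\lambda/2$.

\subsection{When no picture exists}

Let $T$ be a $G$-free template, and put $n=|V|$. We must show $|T|\le\lambda n^2/4$. The \emph{core} of $L_x$ is its largest subgraph of minimum degree at least $s$. Let $X$ be the set of $x$ for which this core is nonempty, and put $V'=V\setminus X$.

For $x\in X$, the graph $L_x$ contains every tree with at most $s$ edges. So for any $i$ we can place $I_i$ on clones of $x$ and, as in Lemma~\ref{oneside}, deal with all components of $G-I_i$ except the one containing $F_i$. We call this \emph{selecting} $F_i$. It then remains to place $F_i$ and the leaves at its terminals, and to color the edges that are not heavy. Each vertex of $F_i$ has exactly one neighbor in $I_i$.

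\begin{claim}\label{c1}
Let $x\in X$. Then
\begin{itemize}
\item[(i)] $L_x$ contains no $\widehat{F_i}$;
\item[(ii)] $A_x=\emptyset$, and $x$ is isolated in every $L_y$;
\item[(iii)] $L_y$ has no edges if $y$ is in the core of $L_x$.
\end{itemize}
\end{claim}

\begin{proof}
For (i), select $F_i$ and apply Lemma~\ref{oneside}.

For (ii), delete from $G$ the guard of $c_1$ and its leaves. Embed the remaining graph as in Lemma~\ref{oneside}, using the independent set obtained from $I_0$ by replacing this guard by $c_1$. All the graphs $\widehat C$ are trees with at most $s$ edges. Put the deleted leaves on clones of $x$. If $A_x\ne\emptyset$, put the guard on an apex in $A_x$. If $xz\in L_y$, put the guard on a clone of $y$, and color each of its edges by the clone of $z$ in the layer of the other end. Either way we obtain $G^+$.

For (iii), suppose $y'y''\in L_y$. Select (P2) and put its terminal on a clone of $y$. Color its edge to the ring by a neighbor of $y$ in $L_x$. Put its leaves on clones of $y'$, and color their edges by clones of $y''$.
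\end{proof}

By (ii), all graphs $L_x$ have their edges inside $V'$. Let
\[
\Xi=\sum_{z\in V'}|L_z|+\sum_{yy'\subset V'}|A_{yy'}|,
\qquad\text{so that}\qquad |T|=\Xi+\sum_{x\in X}|L_x|.
\]
For $z\in V'$ we have $|L_z|\le sn$, and $|A_{yy'}|<s$ by Lemma~\ref{pair}. So $\Xi\le1.5sn^2$. We will prove, for each $x\in X$, that
\begin{equation}\label{two}
|L_x|\le\lambda|V'|,\qquad\text{and}\qquad |L_x|+\frac{\Xi}{|X|}\le\lambda|V'|\ \text{ if }|X|\ge0.4n.
\end{equation}
This suffices. If $|X|\ge0.4n$, then $|T|\le\lambda|X||V'|\le\lambda n^2/4$. Otherwise $|T|\le(0.24\lambda+1.5s)n^2\le\lambda n^2/4$.

Fix $x\in X$, and let $L$ be the core of $L_x$. Degrees $d(\cdot)$ and neighbors now refer to $L$. By (P1) and the minimum degree, $L$ has no $C_4$ or $C_6$. In particular, two vertices have at most one common neighbor. By (P2), all degrees are at most $t$.

Let $U$ be the set of vertices of degree at least $3D/2$. Call a vertex \emph{rich} if it has at least two neighbors in $U$. Let $W$ be the set of vertices of $U$ with at least three rich neighbors, and let $Y$ be the set of all neighbors of vertices in $W$.

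\begin{claim}\label{c2}
Every $v\in Y$ has $d(v)+|A_v|\le D$. Also, $A_{ww'}=\emptyset$ for distinct $w,w'\in W$.
\end{claim}

\begin{proof}
Let $v$ be adjacent to $w\in W$, and suppose $d(v)+|A_v|>D$. Choose a rich neighbor $y$ of $w$ that is neither equal nor adjacent to $v$, and a neighbor $u\in U\setminus\{w\}$ of $y$. As $L$ has no $C_4$, the only neighbor of $v$ on the path $vwyu$ is $w$.

Select (P3) and place it on this path. Use one further neighbor of $v$ to color its edge to $I_i$. Put the $D-1$ leaves at $v$ on other neighbors of $v$ and on apexes in $A_v$. Each of $w,y,u$ shares at most one neighbor with $v$. So we can choose one unused neighbor for each of $w$ and $y$, and then $D$ unused neighbors for $u$. This gives $G^+$.

Now suppose $\alpha\in A_{ww'}$. Choose a path $wyu$ with $u\in U$, and place (P3) on $w'wyu$ with $w'$ in a separate layer. Color $w'w$ by $\alpha$. The degrees are large enough to supply all the other leaves and colors.
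\end{proof}

In particular $Y\cap U=\emptyset$, and $W$ is independent. Call $w\in W$ a \emph{hub} if $d(w)>q$. Let $B$ be the graph on the hubs in which two are adjacent if they have a common neighbor in $L$, and give $u$ the cost $f(u)=t-d(u)\ge0$.

\begin{claim}\label{c3}
No vertex is adjacent to three hubs, and $B$ has profit at most zero.
\end{claim}

\begin{proof}
Three hubs with a common neighbor would have otherwise disjoint neighborhoods, and would give $\widehat F$ for the pattern $F$ in (P4). So distinct edges of $B$ come from distinct vertices of $Y$. As $L$ has no $C_6$, the graph $B$ is triangle-free.

Suppose $B$ has a firm match of a rule $(J,\varphi)$. This gives a copy in $L$ of the corresponding pattern $F$, in which each terminal has degree in $L$ at least its demand. For the leaves at a terminal, use neighbors adjacent to no other terminal. If the match is induced, the only neighbors excluded are those already in $F$. Otherwise at most five are excluded, and the degree exceeds the demand by at least ten. So there are enough leaves. A subdividing vertex has at least $s\ge100$ neighbors and shares at most one with each terminal, so it too can be given a leaf. Thus $\widehat F\subset L$, contrary to Claim~\ref{c1}. Lemma~\ref{cost}(b) now applies.
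\end{proof}

\subsection{Counting the triples}

To prove~\eqref{two}, we share out the edges of $L_x$ among the vertices of $V'$. The edges outside the core go to the vertices outside the core, fewer than $s$ to each, in the order in which these vertices are deleted to reach the core. The edges of $L$ are shared as follows.
\begin{itemize}
\item An edge with no end in $U$ is split equally.
\item For an edge meeting $U\setminus W$, fix an end $w\in U\setminus W$. If the other end is rich, $w$ takes the edge. Otherwise the other end takes it.
\item Of an edge $wy$ with $w\in W$, the vertex $w$ takes $\theta$ if it is not a hub. A hub takes $\theta/\gamma$, increased to $(1+\kappa)\theta/\gamma$ if $y$ is adjacent to a second hub. The vertex $y$ takes the rest.
\end{itemize}

A vertex of $U\setminus W$ receives at most $3$. A vertex of $L$ outside $U\cup Y$ receives at most $3D/4+1$. A vertex $w\in W$ that is not a hub receives $\theta d(w)\le\lambda$. By~\eqref{hubload} and Claim~\ref{c3}, the hubs receive at most $\lambda$ on average.

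Let $y\in Y$ have $j\ge1$ neighbors in $W$. Whether none, one or two of them are hubs, together they take at least $(j-1)\theta+\theta/\gamma$ from the edges at $y$. If $y$ has a neighbor in $U\setminus W$, then $y$ is rich and takes nothing from that edge. Since $\theta<1/2$, it follows from~\eqref{param} and Claim~\ref{c2} that $y$ receives at most
\begin{align}
j-(j-1)\theta-\frac\theta\gamma+\frac{d(y)-j}2
&\le(1-\theta)d(y)+\theta-\frac\theta\gamma\notag\\
&=\lambda-(1-\theta)(D-d(y))\ \le\ \lambda-(1-\theta)|A_y|.\label{spare}
\end{align}
This proves the first inequality in~\eqref{two}.

Now assume $|X|\ge0.4n$; we must also share out $\Xi/|X|$. Put $W'=\{w\in W:d(w)\ge q/2\}$ and $Z=V'\setminus(Y\cup W')$. Each vertex of $Z$ has so far received at most $0.8D$. Counting the edges between $W'$ and $Y$ gives $|W'|\le2D|Y|/q\le|Y|/100$.

If $z\in V'$ and $L_z$ has an edge, then $z\in Z$ by Claim~\ref{c1}(iii), and we give $|L_z|/|X|$ to $z$. If a pair $yy'$ meets $Z$, give $|A_{yy'}|/|X|$ to an end in $Z$. Each vertex of $Z$ receives at most $5s$ more, and so stays below $\lambda$.

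Pairs inside $W'$ contribute nothing, by Claim~\ref{c2}. Split the contribution of a pair inside $Y$ equally, and give that of a pair between $Y$ and $W'$ to its end in $Y$. Then $y\in Y$ receives at most
\[
|A_y|\,\frac{|Y|/2+|W'|}{|X|}\le0.51\cdot1.5\,|A_y|\le(1-\theta)|A_y|
\]
more, which~\eqref{spare} allows. This proves~\eqref{two}, and completes the proof of~\eqref{goal}.

\subsection{Completing the reduction}

Adding a disjoint edge to a graph raises $\sigma$ by one. Add disjoint edges to $G$ to obtain a graph $G'$ with $\sigma(G')-1=\lambda/2$. It is bipartite, has treewidth at most two, and is computable from the tiles. By Lemma~\ref{thin} and Theorem~\ref{main}, $G'$ is tight if and only if $\pi(G')\le\lambda/2$.

If there is a picture, then $\pi(G')\ge\pi(G)>\lambda/2$. Suppose there is none, and let $T$ be $G'$-free. If no $L_x$ has an edge, then $w(T)\le\sigma(G')-1$ by Lemma~\ref{pair}. If some $L_x$ has an edge, then any copy of $G^+$ in a blow-up extends to a copy of $(G')^+$ using new layers. So $T$ is $G$-free, and $w(T)\le\lambda/2$ by~\eqref{goal}. Hence $G'$ is tight exactly when the tiles have no picture, and this is undecidable.\qed

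\section{Proof of Theorem~\ref{k33}}\label{s:k33}

Since $\sigma(K_{3,t})=3$, the lower bound is~\eqref{cross}. For the upper bound we use the estimate of Alon and Shikhelman~\cite{AS},
\begin{equation}\label{AS}
\ex(n,K_3,K_{3,t})\le\Big(\frac{t-1}6+o(1)\Big)n^2\le(1+o(1))n^2\qquad(3\le t\le7).
\end{equation}
The idea is that the template and the triangles of $\Gamma$ must occupy different vertices.

Let $H$ be $K_{3,t}^+$-free on $n$ vertices. Fix $\varepsilon>0$, and take $\delta$ and $T$ from Lemma~\ref{template}. By Lemma~\ref{apex} we can fix $\delta'\le\delta$, independent of $n$, with $\delta'|A|\le\varepsilon$. Let $S$ be the set of non-isolated vertices of $\Lambda_{\delta'}$.

Lemma~\ref{pair}, with $I=P$ the part of size three, gives $a(x,y)+b(x,y)\le2$ for all $x,y$. If $y\in V\setminus S$, then $b(x,y)=0$ for all $x$, and $\sum_xa(x,y)\le|A|\delta'n\le\varepsilon n$. So by~\eqref{avg},
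\begin{equation}\label{TS}
|T|\le|S|n+\varepsilon n^2.
\end{equation}

We claim that two vertices $u,v\notin A(\delta')$ have boundedly many common $\Gamma$-neighbors in $S$. For each such neighbor $y$, choose $z(y)$ with $yz(y)\in\Lambda_{\delta'}$. Only boundedly many $y$ have $z(y)\in\{u,v\}$. Any other vertex is chosen fewer than $t$ times, since $\Gamma$ is $K_{3,t}$-free. So if there are enough $y$, we find $\lceil2t/\delta'\rceil$ disjoint pairs $yz(y)$ avoiding $u$ and $v$. Their codegrees sum to at least $2tn$. Hence linearly many vertices are colors of at least $t$ of these pairs. Choose such a vertex $x$ outside the pairs and different from $u,v$. Then $u,v,x$ and $t$ of the vertices $y$ span a $K_{3,t}$ in which $xy$ has the color $z(y)$ and all other edges are heavy. This contradiction proves the claim.

By the claim, $O(|\Gamma|)$ triangles of $\Gamma$ meet $S$ and avoid $A(\delta')$. By Lemma~\ref{apex}, $O(|\Gamma|)$ triangles meet $A(\delta')$. Since $|\Gamma|=o(n^2)$, applying~\eqref{AS} to $\Gamma-S$ shows that $\Gamma$ has at most $(n-|S|)^2+o(n^2)$ triangles. With Lemma~\ref{template} and~\eqref{TS} we obtain
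\[
|H|\le|S|n+(n-|S|)^2+4\varepsilon n^2+o(n^2)\le(1+4\varepsilon+o(1))n^2.
\]
As $\varepsilon$ was arbitrary, the theorem follows.\qed

\section{Concluding remarks}

$\bullet$ A copy of $G^+$ uses at most $k$ layers, so one can check whether a given template is $G$-free. By Theorem~\ref{main}, a thin bipartite graph that is not tight therefore has a finite certificate of this fact. Together with Theorem~\ref{undec}, this shows that for bipartite graphs of treewidth at most two, tightness is exactly as hard as the non-halting problem.

\medskip
$\bullet$ Our upper bounds are for bipartite graphs only, since Lemmas~\ref{apex} and~\ref{rainbow} use that $G$ appears in every dense graph. We do not know whether $\ex_3(n,G^+)/\binom n2$ converges for every non-bipartite $G$ of treewidth two, or whether such a graph is tight whenever it has an optimal pair with $R$ a forest.

\medskip
$\bullet$ The restriction on $t$ in Theorem~\ref{k33} enters only through~\eqref{AS}. Some restriction is needed: by~\cite{KMV3}, $\ex_3(n,K_{3,t}^+)\ge(\frac{t-1}{12}-o(1))n^2$ when $t=2r^2+1$.

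\end{document}
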